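\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}

\def\N{\mathbb N}
\def\A{\mathcal A}
\def\V{\mathcal V}
\def\K{\mathcal K}
\def\C{\mathcal C}
\def\u{\mathbf u}
\def\AC{\mathrm{AC}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{observation}[lemma]{Observation}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title{Values of the abelian complexity of Arnoux--Rauzy words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The abelian complexity of the Tribonacci word is known to take each of the values $3,4,5,6,7$ infinitely often. We prove the same for every ternary Arnoux--Rauzy word; no further value can be added to the list. For every Arnoux--Rauzy word over $m\geq3$ letters we show that the three smallest values taken infinitely often are $m$, $\binom m2+1$ and $\binom m2+2$. If $m\geq4$, the range always has a gap, and it always contains values that are taken only finitely many times.
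\end{abstract}

\section{Introduction}

The abelian complexity $\AC_\u(n)$ of an infinite word $\u$ counts the Parikh vectors of its factors of length $n$. By a theorem of Coven and Hedlund~\cite{CH}, Sturmian words are the aperiodic words for which this function is constantly $2$. Its general study was begun by Richomme, Saari and Zamboni~\cite{RSZ}. The classical analogues of Sturmian words over $m\geq3$ letters are the Arnoux--Rauzy words~\cite{AR}, an uncountable family that contains the $m$-bonacci word. Their abelian complexity is much less regular, and it can be unbounded~\cite{CFZ}.

Precise information about the values is available for individual words. For the Tribonacci word, Richomme, Saari and Zamboni~\cite{RSZ2} found the range $\{3,4,5,6,7\}$, characterized the lengths giving $3$, and showed that $3$ and $7$ occur infinitely often. Turek~\cite{Tu13} proved that $4$, $5$ and $6$ do so as well. He then computed automata evaluating the abelian complexity of the Tribonacci and $4$-bonacci words~\cite{Tu15}. The second automaton shows that the $4$-bonacci word omits the value $5$ and takes the value $6$ only for $n=3,6,12$. The same paper reports that B\v rinda had observed gaps for $m$-bonacci words experimentally. Automata for other substitutive words can be obtained by the methods of~\cite{TuP,Sh,CDO}, but they are built for one word at a time, and most Arnoux--Rauzy words are not substitutive. On the general side, Andrieu and Vivion~\cite{AV} have recently proved that a word over $m\geq3$ letters with rationally independent letter frequencies cannot have abelian complexity eventually equal to $m$.

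Here we treat all Arnoux--Rauzy words, with no assumption of periodicity or balance. We prove that every ternary one takes each value in $\{3,4,5,6,7\}$ infinitely often (Theorem~\ref{ternary}). This contains the theorem of~\cite{Tu13}, and the Tribonacci word shows that the list is optimal. For any $m\geq3$ we determine the lengths at which $\AC_\u(n)=m$. At all other lengths we prove $\AC_\u(n)\geq2m-2$, and even $\AC_\u(n)\geq\binom m2+1$ once $n$ exceeds an explicit threshold (Theorem~\ref{lower}). Both bounds are sharp for every Arnoux--Rauzy word. Consequently, the two phenomena found by computer for the $4$-bonacci word occur for all Arnoux--Rauzy words over four or more letters (Theorem~\ref{general}).

We use relative Parikh vectors in the spirit of~\cite{Tu13}, and we follow them through the Arnoux--Rauzy morphisms, as is done for imbalances in~\cite{CFZ,BCS}. No computer calculation is needed.

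\section{Preliminaries}

Throughout the paper, $\A=\{0,1,\ldots,m-1\}$ with $m\geq3$. We write $|w|$ for the length of a word $w$, $|w|_a$ for the number of occurrences of the letter $a$ in $w$, and $\varepsilon$ for the empty word.

\subsection{Parikh vectors and abelian complexity}

The \emph{Parikh vector} of $w$ is $\Psi(w)=(|w|_0,\ldots,|w|_{m-1})$, and
$$
\AC_\u(n)=\#\{\Psi(w)\mid\text{$w$ is a factor of $\u$},\ |w|=n\}\qquad(n\geq1).
$$
Let $e_a=\Psi(a)$. For $x\in\mathbb Z^m$ and $X\subset\mathbb Z^m$ we put
$$
\sigma(x)=\sum_{a\in\A}x_a,\qquad X(s)=\{x\in X\mid\sigma(x)=s\}.
$$
Inequalities between vectors are understood componentwise.

\begin{definition}
A vector is \emph{mixed} if it has both a positive and a negative component. A \emph{root} is a vector $e_a-e_b$ with $a\neq b$. An \emph{ear} is a vector $e_a+e_b-e_c$ with $a,b,c$ pairwise distinct.
\end{definition}

\subsection{Arnoux--Rauzy words}

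For $a\in\A$, let $\psi_a$ be the morphism given by $a\mapsto a$ and $b\mapsto ab$ for $b\neq a$. A \emph{directive sequence} is a sequence $i_0,i_1,i_2,\ldots$ in which every letter of $\A$ occurs infinitely often. It determines the infinite words
$$
\u^{(k)}=\lim_{l\to\infty}\psi_{i_k}\psi_{i_{k+1}}\cdots\psi_{i_{l-1}}(i_l),
$$
which satisfy $\u^{(k)}=\psi_{i_k}(\u^{(k+1)})$. In particular, every letter of $\u^{(k)}$ other than $i_k$ is preceded and followed by $i_k$.

An \emph{Arnoux--Rauzy word} is an infinite word with the same factors as $\u^{(0)}$ for some directive sequence. As the abelian complexity depends only on the factors, we always take $\u=\u^{(0)}$. Anything proved for $\u$ applies to each $\u^{(k)}$, with the shifted directive sequence. The $m$-bonacci word corresponds to $i_k=k\bmod m$.

Put $\mu_k=\psi_{i_0}\cdots\psi_{i_{k-1}}$. We need two standard facts, see~\cite{JP,GJ}:
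\begin{itemize}
\item[(F1)] If $v$ is a prefix of $\u$, then $av$ is a factor of $\u$ for every $a\in\A$.
\item[(F2)] The palindromic prefixes of $\u$ are the words $p_0=\varepsilon$, $p_{k+1}=\mu_k(i_k)\,p_k$.
\end{itemize}
Define further $\theta_a(v)=\psi_a(v)a$ and $\Theta_k=\theta_{i_0}\circ\cdots\circ\theta_{i_{k-1}}$.

\begin{observation}\label{Theta}
For every $k\geq0$ and $c\in\A$:
\begin{itemize}
\item[(i)] $\Theta_k(v)=\mu_k(v)p_k$. The map $\Theta_k$ sends factors of $\u^{(k)}$ to factors of $\u$, and prefixes to prefixes.
\item[(ii)] The letters occurring in $p_k$ are $i_0,\ldots,i_{k-1}$. The word $\mu_k(c)$ contains no letters other than these and $c$.
\item[(iii)] $|\mu_k(c)|\leq|p_k|+1$, and $\mu_k(c)=p_kc$ if $c\notin\{i_0,\ldots,i_{k-1}\}$.
\end{itemize}
\end{observation}

\begin{proof}
Use induction on $k$. For (i), note that the image of every letter under $\psi_a$ begins with $a$. For (ii) and (iii), compare (F2) with the relations $\mu_{k+1}(i_k)=\mu_k(i_k)$ and $\mu_{k+1}(c)=\mu_k(i_k)\mu_k(c)$ for $c\neq i_k$.
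\end{proof}

\section{A recurrence for relative Parikh vectors}

We consider factors of all lengths together. Let
$$
\V_k=\{\pm\Psi(w)\mid\text{$w$ is a factor of $\u^{(k)}$}\}.
$$
The set $\V_0-z$ describes Parikh vectors relative to a reference vector $z$, and
\begin{equation}\label{AC}
\AC_\u(\sigma(z)+s)=\#(\V_0-z)(s)\qquad\text{whenever $\sigma(z)+s\geq1$}.
\end{equation}

\begin{definition}
An \emph{$S_a$-step} replaces the component $y_a$ of a vector $y$ by one of the numbers
$$
\sigma(y)-1,\quad\sigma(y),\quad\sigma(y)+1.
$$
A \emph{$T_a$-step} replaces it by one of the numbers
$$
\sigma(y)-2,\quad\sigma(y)-1,\quad\sigma(y).
$$
In both cases the other components are unchanged. We denote by $S_aX$ and $T_aX$ the sets of all vectors obtainable from elements of $X$ by one such step.
\end{definition}

The next proposition is a general form of a lemma used for the Tribonacci word in~\cite{RSZ2}.

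\begin{proposition}\label{recurrence}
For every $k\geq0$ and every finite word $v$,
\begin{align}
\V_0-\Psi(\mu_k(v))&=S_{i_0}\cdots S_{i_{k-1}}\bigl(\V_k-\Psi(v)\bigr),\label{S}\\
\V_0-\Psi(\Theta_k(v))&=T_{i_0}\cdots T_{i_{k-1}}\bigl(\V_k-\Psi(v)\bigr).\label{T}
\end{align}
\end{proposition}

\begin{proof}
It suffices to treat $k=1$. Let $a=i_0$, and let $M$ be the linear map that replaces $y_a$ by $\sigma(y)$. Then $\Psi(\psi_a(w))=M\Psi(w)$. We claim that
$$
\V_0=M\V_1+\{-e_a,0,e_a\}.
$$
If $w$ is a non-empty factor of $\u^{(1)}$, then $a^{-1}\psi_a(w)$, $\psi_a(w)$ and $\psi_a(w)a$ are factors of $\u$. Also $0,\pm e_a\in\V_0$. Conversely, take a factor of $\u$, and prepend $a$ if it begins with another letter. The result has the form $\psi_a(w)$ or $\psi_a(w)a$ for a factor $w$ of $\u^{(1)}$. Both sides of the claim are symmetric about the origin, so the claim follows. Subtracting $M\Psi(v)$ gives~\eqref{S}, and subtracting $M\Psi(v)+e_a$ gives~\eqref{T}.
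\end{proof}

Note that the steps are performed in the order $i_{k-1},i_{k-2},\ldots,i_0$. The following is immediate from the definition.

\begin{observation}\label{keep}
For any $a\in\A$, an $S_a$-step can leave unchanged the zero vector and every root. A $T_a$-step can leave unchanged every ear and every $y\geq0$ with $\sigma(y)=2$.
\end{observation}

Our upper bounds come from two invariant sets:
\begin{align*}
\K&=\{x\mid x\geq0\}\cup\{x\mid x\leq e_b\text{ for some $b$}\},\\
\C&=\{x\mid x\geq-e_b\text{ for some $b$}\}\cup\{x\mid x\leq e_b\text{ for some $b$}\}.
\end{align*}
The set $\K(1)$ consists of the vectors $e_b$, and $\C(0)$ consists of $0$ and the roots. Part (ii) below is a discrete relative of the non-expansion property of Arnoux--Rauzy matrices, cf.~\cite{AD}.

\begin{proposition}\label{invariant}
For every $a\in\A$:
\begin{itemize}
\item[(i)] $T_a\K\subset\K$;
\item[(ii)] $S_a\C\subset\C$;
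\item[(iii)] an $S_a$-step can produce a mixed vector only from a mixed vector.
\end{itemize}
\end{proposition}

\begin{proof}
Let the step lead from $y$ to $x$.

(i) Let $y\geq0$. If $x_a\geq0$, then $x\geq0$. If $x_a<0$, then $\sigma(y)\leq1$, so $y\leq e_b$ for some $b$, and $x\leq e_b$. Now let $y\leq e_b$. If $x_a\leq0$, then $x\leq e_b$. If $x_a>0$, then $\sigma(y)\geq1$, so $y=e_b$ and $x\geq0$.

(ii) By symmetry, assume $y\geq-e_b$. If $x_a\geq0$, then $x\geq-e_b$. If $x_a<0$, then $\sigma(y)\leq0$, so $y\leq e_c$ for some $c$, and $x\leq e_c$.

(iii) If $y\geq0$ and $x_a<0$, then $y=0$ and $x=-e_a$. The case $y\leq0$ is symmetric.
\end{proof}

\section{Lengths close to those of palindromic prefixes}

Since $\V_k\subset\K$, formula~\eqref{T} and Proposition~\ref{invariant} give
$$
Z_k:=\V_0-\Psi(p_k)=T_{i_0}\cdots T_{i_{k-1}}\V_k\subset\K.
$$
In this section we find $Z_k(s)$ for $s=1,2,3$. We repeatedly use the fact that a vector of $\K$ whose positive components add up to at least $2$ is non-negative.

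\begin{proposition}\label{Z12}
For every $k\geq0$:
\begin{itemize}
\item[(i)] $Z_k(1)=\{e_b\mid b\in\A\}$.
\item[(ii)] If $se_b\in Z_k$ with $s\geq2$, then $b=i_k$. If moreover $s\geq3$, then $i_0=\cdots=i_k$.
\item[(iii)] $Z_k(2)=\{e_b+e_c\mid b\in\{i_0,\ldots,i_k\},\ c\neq b\}\cup\{2e_{i_k}\}$.
\end{itemize}
\end{proposition}

\begin{proof}
Part (i) follows from $Z_k\subset\K$ and (F1). We prove (ii) and (iii) by induction on $k$, for all directive sequences at once. They hold for $k=0$, because the factors of length $2$ are $i_0c$ and $ci_0$ with $c\in\A$. For $k\geq1$, put $a=i_0$ and write $Z_k=T_aZ'$, where $Z'$ is the set $Z_{k-1}$ of the word $\u^{(1)}$.

(ii) Let a step lead from $y\in Z'$ to $se_b$. If $b=a$, then $y=s'e_b$ with $s'\geq s$. If $b\neq a$, then $y\geq0$ and $\sigma(y)\leq2$, so $s=2$ and $y=2e_b$. In both cases the induction hypothesis applies.

(iii) We have $Z'(2)\subset Z_k(2)$ by Observation~\ref{keep}, and a $T_a$-step leads from $e_c$ to $e_a+e_c$ for $c\neq a$. This proves one inclusion. Conversely, the elements of $Z_k(2)$ are non-negative, and those of the form $2e_b$ are covered by (ii). If $b\neq c$ and $a\notin\{b,c\}$, then any $y\in Z'$ leading to $e_b+e_c$ satisfies $y\geq0$ and $\sigma(y)\leq2$. Hence $y=e_b+e_c$, and the induction hypothesis applies.
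\end{proof}

Let $r$ be the least index with $i_r\neq i_0$.

\begin{proposition}\label{Z3}
Let $a=i_0$, and suppose that all letters occur among $i_{r+1},\ldots,i_k$. Then
$$
Z_k(3)=\{e_a+e_b+e_c\mid b\neq c\}\cup\{e_a+2e_b\mid b\in\{i_r,i_k\},\ b\neq a\}.
$$
\end{proposition}

\begin{proof}
Put $Z^j=T_{i_j}\cdots T_{i_{k-1}}\V_k$, so that $Z^0=Z_k$. For $j<k$, every $x\in Z^j(3)$ satisfies
\begin{equation}\label{positive}
x\geq e_{i_j}.
\end{equation}
Indeed, $x\geq0$. If $x_{i_j}=0$, a predecessor $y$ of $x$ would be non-negative with $\sigma(y)\geq3$, which forces $x_{i_j}\geq1$.

Thus the elements of $Z^0(3)$ have the form $e_a+e_b+e_c$. Each of those with $b\neq c$ is obtained from $e_b+e_c\in Z^1$. The vector $3e_a$ is excluded by Proposition~\ref{Z12}(ii).

It remains to consider $x=e_a+2e_b$ with $b\neq a$. The vectors of $\K$ that lead to $x$ by a $T_a$-step are exactly $2e_b$ and $x$. If $b=i_k$, then $2e_b\in Z^1$, so $x\in Z^0$. If $b\neq i_k$, then $2e_b$ lies in no $Z^j$, so $x\in Z^0$ if and only if $x\in Z^r$. By~\eqref{positive} this requires $b=i_r$. In that case $x$ is indeed obtained from $e_a+e_b\in Z^{r+1}$.
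\end{proof}

Counting these vectors and using~\eqref{AC}, we get:

\begin{corollary}\label{near}
\begin{itemize}
\item[(i)] $\AC_\u(|p_k|+1)=m$ for all $k$.
\item[(ii)] If $i_0,\ldots,i_k$ contain exactly $h$ distinct letters, then
$$
\AC_\u(|p_k|+2)=\binom m2-\binom{m-h}2+1.
$$
\item[(iii)] $\AC_\u(|p_k|+3)=\binom m2+2$ for all large $k$ such that $i_k\notin\{i_0,i_r\}$.
\end{itemize}
\end{corollary}

\section{On the small values of the abelian complexity}

Let $w$ be the prefix of $\u$ of length $n-1$. By (F1), the set $\V_0-\Psi(w)$ contains all the vectors $e_b$. Therefore
\begin{equation}\label{ears}
\AC_\u(n)\geq m+\#\{\text{ears in }\V_0-\Psi(w)\}.
\end{equation}
For the Tribonacci word, these two kinds of vectors correspond to the sets $\mathrm{Central}(n)$ and $B(n)$ of~\cite{RSZ2}.

To count ears, we fix a letter $a$ and sort them into $\binom{m-1}2$ types. For distinct $b,c\in\A\setminus\{a\}$, the ears of \emph{type} $\{b,c\}$ are
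$$
e_a+e_b-e_c,\qquad e_a+e_c-e_b,\qquad e_b+e_c-e_g\quad(g\notin\{b,c\}).
$$
Every ear has exactly one type.

\begin{proposition}\label{create}
Let $a=i_0$, and let $v$ be a prefix of $\u$ that ends with a letter $\alpha\neq a$.
\begin{itemize}
\item[(i)] $\V_0-\Psi(v)$ contains $e_a+e_c-e_\alpha$ for every $c\notin\{a,\alpha\}$.
\item[(ii)] If $b,c\in\A\setminus\{a\}$ are distinct and at least one of them occurs in $v$, then $\V_0-\Psi(v)$ contains an ear of type $\{b,c\}$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Write $v=\psi_a(t)a\alpha$, where $t$ is a prefix of $\u^{(1)}$. By (F1), $ct$ is a factor of $\u^{(1)}$. Hence $\theta_a(ct)=ac\,\psi_a(t)a$ is a factor of $\u$, and its Parikh vector is $\Psi(v)+e_a+e_c-e_\alpha$.

(ii) Let $k\geq1$ be the least index with $i_k\in\{b,c\}$, say $i_k=b$. Put $p=p_k$ and $\mu=\mu_k$. By Observation~\ref{Theta}, the palindrome $p$ contains neither $b$ nor $c$, and
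$$
\mu(b)=pb,\qquad\mu(c)=pc.
$$
In particular, $p$ is a proper prefix of $v$. Let $t$ be the longest prefix of $\u^{(k)}$ such that $\mu(t)p$ is a proper prefix of $v$, and let $\gamma$ be the letter following $t$ in $\u^{(k)}$. Then
$$
v=\mu(t)\,p\,z,\qquad\text{where $pz$ is a prefix of $\mu(\gamma)p$ and $1\leq|z|\leq|p|+1$}.
$$

Suppose first that $\gamma\in\{b,c\}$, and let $\gamma'$ be the other of these two letters. Then $z=\gamma z'$ for a prefix $z'$ of $p$. We have $z'\neq p$, because $p$ ends with $a$ and $v$ does not. The letter following $v$ in $\u$ is $a$, so $z'a$ is a prefix of $p$. By (F1), the word $\Theta_k(\gamma't)=p\gamma'\mu(t)p$ is a factor of $\u$. Its prefix $p\gamma'\mu(t)z'a$ has the Parikh vector $\Psi(v)+e_a+e_{\gamma'}-e_\gamma$, as required.

Suppose now that $\gamma\notin\{b,c\}$. Then $z$ contains neither $b$ nor $c$. Write $p=p'p''$ with $|p''|=|z|-1$. The suffix of $pz$ of length $|p|+1$ consists of the reversal of $p'$ followed by $z$. By Proposition~\ref{Z12}(i), its Parikh vector is $\Psi(p)+e_g$ for some letter $g$. Hence
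$$
\Psi(z)=\Psi(p'')+e_g.
$$
The letter $g$ occurs in $z$, so $g\notin\{b,c\}$. The word $ct$ is a factor of $\u^{(k)}$, and it is preceded there by $i_k=b$. Thus $\Theta_k(bct)=pbpc\,\mu(t)p$ is a factor of $\u$. It contains $p''bpc\,\mu(t)$, whose Parikh vector is $\Psi(v)+e_b+e_c-e_g$.
\end{proof}

If $v$ is too short for part (ii), the missing types can instead be produced by $T$-steps.

\begin{proposition}\label{spread}
Let $a,\alpha,b,c$ be distinct letters, and let $X$ contain $e_a+e_b-e_\alpha$ and $e_a+e_c-e_\alpha$. Suppose that $i_j\in\{a,\alpha\}$ and $i_{j'}\in\{b,c\}$ for some $j<j'<l$. Then $T_{i_0}\cdots T_{i_{l-1}}X$ contains an ear of type $\{b,c\}$ with respect to $a$.
\end{proposition}

\begin{proof}
Taking $j'-j$ minimal, we may assume that none of the four letters occurs strictly between the indices $j$ and $j'$. By symmetry let $i_{j'}=c$. We keep $y=e_a+e_b-e_\alpha$ unchanged until the step with index $j'$.

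If $i_j=a$, we pass at that step to $y+e_c$. This vector has sum $2$, so its zero components can be kept during the following steps. The step with index $j$ then leads to $e_b+e_c-e_\alpha$.

If $i_j=\alpha$, we pass to $y-e_c$. This vector has sum $0$, so again its zero components can be kept. The step with index $j$ leads to $e_a+e_b-e_c$.

In both cases the new ear survives the remaining steps by Observation~\ref{keep}.
\end{proof}

Choose $0=k_0<k_1<k_2<k_3$ so that each of the three blocks $i_{k_s},\ldots,i_{k_{s+1}-1}$, $s=0,1,2$, contains every letter.

\begin{theorem}\label{lower}
Let $\u$ be an Arnoux--Rauzy word over $m\geq3$ letters, and let $n\geq1$. If $n=|p_k|+1$ for some $k$, then $\AC_\u(n)=m$. For every other $n$ we have
$$
\AC_\u(n)\geq2m-2,
$$
and if in addition $n>|p_{k_3}|+1$, then
$$
\AC_\u(n)\geq\binom m2+1.
$$
\end{theorem}

\begin{proof}
The first statement is Corollary~\ref{near}(i). Assume that the prefix $w$ of length $n-1$ is none of the $p_k$. Let $l$ be the largest index such that $w=\Theta_l(v)$ for a prefix $v$ of $\u^{(l)}$; it exists because $|p_l|\to\infty$. Then $v\neq\varepsilon$. If $v$ ended with $i_l$, it would equal $\theta_{i_l}(v')$ for a prefix $v'$ of $\u^{(l+1)}$, contrary to the choice of $l$. So $v$ ends with a letter $\alpha$ different from $a:=i_l$. By~\eqref{T},
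$$
\V_0-\Psi(w)=T_{i_0}\cdots T_{i_{l-1}}X,\qquad X=\V_l-\Psi(v).
$$
Every ear of $X$ lies in $\V_0-\Psi(w)$ by Observation~\ref{keep}.

Proposition~\ref{create}(i), applied to $\u^{(l)}$, shows that $X$ contains the $m-2$ ears $e_a+e_c-e_\alpha$. Hence~\eqref{ears} gives $\AC_\u(n)\geq2m-2$.

Now let $n>|p_{k_3}|+1$. We show that all types with respect to $a$ occur in $\V_0-\Psi(w)$.

Let $l<k_2$. Then $p_{k_3}=\Theta_l(q)$, where $q=\theta_{i_l}\circ\cdots\circ\theta_{i_{k_3-1}}(\varepsilon)$ is a prefix of $\u^{(l)}$ containing every letter. As $|w|>|p_{k_3}|$, the prefix $v$ is longer than $q$. So Proposition~\ref{create}(ii) yields all types.

Let $l\geq k_2$. The types $\{\alpha,c\}$ have been found above. Every other type $\{b,c\}$ is given by Proposition~\ref{spread}, since $a$ occurs in the first block and $b$ in the second.

By~\eqref{ears}, $\AC_\u(n)\geq m+\binom{m-1}2=\binom m2+1$.
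\end{proof}

\begin{remark}
For the $m$-bonacci word put $F_k=|\mu_k(i_k)|$. Then $|p_k|+1=F_k+F_{k-m}+F_{k-2m}+\cdots$, summed over non-negative indices. Thus $\AC_\u(n)=m$ exactly when the normal $F$-representation of $n$ is a prefix of $(10^{m-1})^\omega$. The case $m=3$ is due to~\cite{RSZ2}; see also~\cite[Section~8]{Tu15} for $m\geq4$.
\end{remark}

\section{Values attained infinitely many times}

Corollary~\ref{near} supplies the values $m$, $\binom m2+1$ and $\binom m2+2$. For $m=3$ these are $3$, $4$ and $5$. To obtain $6$ and $7$ we use~\eqref{S} with a starting set inside $\C$, so that only roots have to be counted.

\begin{observation}\label{move}
Let $a,b,c$ be distinct letters. Consider a sequence of $S$-steps whose first letter is $c$, whose last letter is $a$, and whose other letters lie outside $\{a,b,c\}$. These steps can transform $e_a-e_b$ into $e_c-e_b$, and $e_b-e_a$ into $e_b-e_c$.
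\end{observation}

\begin{proof}
The first step leads from $e_a-e_b$ to $e_a+e_c-e_b$. This vector has sum $1$, so it can be kept until the last step, which sets its component $a$ to $0$. The second claim follows by changing signs.
\end{proof}

For a three-letter set $B=\{a,b,c\}$, arrange the six roots supported in $B$ cyclically as the vertices of a hexagon. Label each root by the letter of $B$ that it does not involve:
\begin{equation}\label{hexagon}
\begin{array}{c|cccccc}
&\rho_0&\rho_1&\rho_2&\rho_3&\rho_4&\rho_5\\ \hline
\text{root}&e_a-e_b&e_c-e_b&e_c-e_a&e_b-e_a&e_b-e_c&e_a-e_c\\
\text{label}&c&a&b&c&a&b
\end{array}
\end{equation}
In these terms, Observation~\ref{move} says the following. Whenever distinct letters $g,h\in B$ are used one after the other, disregarding letters outside $B$, we may \emph{move} from a root labelled $g$ to its neighbour labelled $h$.

Define a directed graph $G_B$ on $B$. Erase from the directive sequence all letters outside $B$, and draw an arrow $g\to h$, for $g\neq h$, if $hg$ occurs infinitely often in the result. The order is reversed because the steps run through the directive sequence backwards. As every letter occurs infinitely often, $G_B$ is strongly connected. Consequently,
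\begin{equation}\label{graph}
\begin{gathered}
\text{$G_B$ contains a directed triangle, or some vertex}\\
\text{is joined to both other vertices in both directions.}
\end{gathered}
\end{equation}

\subsection{The value $m^2-m+1$}

\begin{proposition}\label{seven}
There is a letter $a$ such that $\AC_\u(|\mu_k(a)|)=m^2-m+1$ for all large $k$.
\end{proposition}

\begin{proof}
For any $a$, the set $\V_k-e_a$ lies in $\C$ and contains $0$ and the roots $e_b-e_a$. By~\eqref{AC}, \eqref{S} and Proposition~\ref{invariant}(ii), it suffices to choose $a$ so that $S_{i_0}\cdots S_{i_{k-1}}(\V_k-e_a)$ contains all $m(m-1)$ roots when $k$ is large.

Call a root \emph{reachable} if it is obtained from some $e_b-e_a$ by finitely many moves along arrows of the graphs $G_B$, where $B$ may change from move to move. Every arrow is realized arbitrarily far in the directive sequence. So a finite list of moves can be realized on disjoint segments in the required order, and roots can be kept unchanged between these segments. Hence, for large $k$, every reachable root is obtained.

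Fix one set $B$. If $G_B$ contains a directed triangle, let $a\in B$ be arbitrary; the moves take us around the whole hexagon. Otherwise let $a$ be the vertex given by~\eqref{graph}. Writing $B=\{a,b,c\}$, we then have the moves
$$
e_b-e_a\to e_b-e_c\to e_a-e_c,\qquad e_c-e_a\to e_c-e_b\to e_a-e_b.
$$
In both cases all six roots supported in $B$ are reachable.

Call a pair $\{g,h\}$ \emph{complete} if both $\pm(e_g-e_h)$ are reachable. Moves commute with the change of sign, and every graph $G_{B'}$ is strongly connected. So if one pair in a three-letter set $B'$ is complete, then all three pairs in $B'$ are. Since a complete pair exists, all pairs are complete.
\end{proof}

\subsection{The value $6$ for ternary words}

In this subsection $m=3$. We want to obtain exactly five roots, so we need a converse of Observation~\ref{move}.

A mixed vector has one of twelve sign patterns. Six of them are the patterns of the roots $\rho_s$, and the other six are those of the sums of two adjacent roots. Accordingly, we say that a mixed vector \emph{lies at a vertex} or \emph{on an edge} of the hexagon~\eqref{hexagon}.

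\begin{observation}\label{walk}
Let an $S_g$-step lead from $y\in\C$ to $x$, where $x$ and $y$ are both mixed.
\begin{itemize}
\item[(i)] The position either stays the same, or changes from a vertex labelled $g$ to an incident edge, or changes from an edge to its endpoint labelled $g$.
\item[(ii)] If $y$ lies on an edge, then $g$ is the label of one of its endpoints.
\end{itemize}
\end{observation}

\begin{proof}
(i) Only the component $g$ changes, so it suffices to exclude $x_gy_g<0$. By symmetry let $y_g<0<x_g$. Then $\sigma(y)\geq0$. Together with $y\in\C$ and $y_g<0$, this gives $y\geq-e_g$. Hence $x\geq0$, a contradiction.

(ii) Otherwise the sign of $y_g$ is opposite to the signs of both other components; say $y_g<0$. Then $y\in\C$ gives $y_g=-1$ and $\sigma(y)\geq1$. Again $x\geq0$, a contradiction.
\end{proof}

By Proposition~\ref{invariant}, a sequence of $S$-steps that starts in $\C$ and ends at a root passes only through mixed vectors of $\C$. Suppose that it crosses a whole edge, from a vertex labelled $g$ to a vertex labelled $h$. By Observation~\ref{walk}, the letters used for this crossing form a word over $\{g,h\}$ that begins with $g$ and ends with $h$. Therefore
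\begin{equation}\label{cross}
\begin{gathered}
\text{each crossing from label $g$ to label $h$ uses two consecutive letters $gh$,}\\
\text{and different crossings use disjoint sets of steps.}
\end{gathered}
\end{equation}

\begin{proposition}\label{six}
Let $m=3$. There are an index $j$ and distinct letters $a,b$ such that
$$
\AC_\u\bigl(|p_k|-|p_j|+|\mu_j(ab)|\bigr)=6
$$
whenever $i_k=a$ and all three letters occur among $i_j,\ldots,i_k$.
\end{proposition}

\begin{proof}
\emph{Choice of $j$.} Put $W_j=i_{j-1}i_{j-2}\cdots i_0$. Call $j$ \emph{good} if the three letters can be named $a,b,c$ so that $W_j=bcY$, where
$$
\text{$cb$ is a factor of $cY$,\quad or\quad $ca$ is a factor of $Y$.}
$$
A good index exists by~\eqref{graph}. Let $j$ be the least one, and name the letters accordingly. The suffixes of $cY$ are the words $W_{j'}$ with $j'<j$. Hence, for pairwise distinct letters $f,g,h$:
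\begin{itemize}
\item[(P1)] $cY$ does not contain both $gh$ and $hg$;
\item[(P2)] $cY$ has no factor $ghY'hf$ with $Y'\in\A^*$.
\end{itemize}
It follows that
\begin{itemize}
\item[(P3)] $cY$ does not contain both $cb$ and $ca$.
\end{itemize}
Indeed, the later of two such occurrences would start in a run of letters $c$ preceded by $a$ or $b$. Then $cY$ would also contain $ac$ or $bc$, contrary to (P1).

\emph{The starting set.} Let $q=\theta_{i_j}\circ\cdots\circ\theta_{i_{k-1}}(\varepsilon)$, so that $p_k=\mu_j(q)p_j$. The length in the statement is $n=|\mu_j(qab)|$. Put
$$
Z=\V_j-\Psi(q),\qquad X=Z-e_a-e_b.
$$
By~\eqref{AC} and~\eqref{S},
$$
\AC_\u(n)=\#\bigl(S_{i_0}\cdots S_{i_{j-1}}X\bigr)(0),
$$
and the steps follow the word $W_j$ from left to right.

The set $Z$ lies in $\K$, and Proposition~\ref{Z12} for $\u^{(j)}$ applies to it. In the notation~\eqref{hexagon}, part (iii) gives $X(0)=\{0,\rho_0,\rho_1,\rho_2\}$.

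We check that $X\subset\C$. Let $x=z-e_a-e_b$ with $z\in Z$. If $z\leq e_g$, then $x\leq e_g$. If $z\geq0$ and $z_a+z_b\geq1$, then $x\geq-e_a$ or $x\geq-e_b$. Otherwise $z=se_c$ with $s\geq0$. Then $s\leq1$ by Proposition~\ref{Z12}(ii), because $i_k\neq c$, and so $x\leq e_c$.

Moreover, if $x_c<0$, then $z\leq e_g$ for some $g$, which gives $x\leq0$. So every mixed vector of $X$ has $x_c\geq0$, that is, it lies on the closed arc $\rho_0\rho_1\rho_2\rho_3$.

\emph{Counting the roots.} The resulting set lies in $\C$. It contains $0,\rho_0,\rho_1,\rho_2$ by Observation~\ref{keep}. It also contains $\rho_3$, since the first two letters $bc$ move $\rho_2$ to $\rho_3$. It remains to show that it contains exactly one of $\rho_4,\rho_5$.

Suppose that $cb$ is a factor of $cY$. This factor moves $\rho_0$ to $\rho_5$. By (P3), the word $W_j$ does not contain $ca$, so by~\eqref{cross} there is no crossing from $\rho_3$ to $\rho_4$. Reaching $\rho_4$ would thus require a crossing from $\rho_0$ to $\rho_5$ and a later one from $\rho_5$ to $\rho_4$. Then $cY$ would have a factor $cbY'ba$, contrary to (P2).

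Suppose that $cb$ is not a factor of $cY$. Then $ca$ is a factor of $Y$, and it moves $\rho_3$, obtained after the first two steps, to $\rho_4$. There is no crossing from $\rho_0$ to $\rho_5$. Reaching $\rho_5$ would thus require a crossing from $\rho_3$ to $\rho_4$ and a later one from $\rho_4$ to $\rho_5$. Then $cY$ would have a factor $caY'ab$, again contrary to (P2).

In both cases we obtain $0$ and exactly five roots, so $\AC_\u(n)=6$.
\end{proof}

\subsection{The main results}

\begin{theorem}\label{ternary}
The abelian complexity of every ternary Arnoux--Rauzy word takes each of the values $3,4,5,6,7$ infinitely often. No other value is taken by all ternary Arnoux--Rauzy words.
\end{theorem}

\begin{proof}
The values $3,4,5$ are given by Corollary~\ref{near}, the value $6$ by Proposition~\ref{six}, and the value $7$ by Proposition~\ref{seven}. In each case infinitely many $k$ are admissible, and the lengths tend to infinity with $k$. The last statement holds because the abelian complexity of the Tribonacci word has the range $\{3,4,5,6,7\}$, see~\cite{RSZ2}.
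\end{proof}

\begin{remark}
For the Tribonacci word, Proposition~\ref{Z3} first gives the value $5$ at $n=|p_5|+3=30$. In Proposition~\ref{six} we have $j=6$, $a=0$ and $b=2$, so the lengths are $|p_k|+17$ for $k=9,12,15,\ldots$, starting with $342$. These are exactly the first occurrences of $5$ and $6$ found by computer in~\cite{RSZ2}.
\end{remark}

\begin{theorem}\label{general}
Let $\u$ be an Arnoux--Rauzy word over $m\geq3$ letters.
\begin{itemize}
\item[(i)] The two smallest values of $\AC_\u$ are $m$ and $2m-2$.
\item[(ii)] The three smallest values that $\AC_\u$ takes infinitely often are $m$, $\binom m2+1$ and $\binom m2+2$. The value $m^2-m+1$ is also taken infinitely often.
\item[(iii)] If $m\geq4$, the range of $\AC_\u$ is not an interval of integers, and at least $m-3$ of its elements, including $2m-2$, are taken only finitely many times.
\end{itemize}
\end{theorem}

\begin{proof}
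Part (i) follows from Theorem~\ref{lower} and Corollary~\ref{near}(ii) with $h=2$. Part (ii) follows from Theorem~\ref{lower}, Corollary~\ref{near} and Proposition~\ref{seven}. If $m\geq4$, then $m<m+1<2m-2$, so the value $m+1$ is omitted. Corollary~\ref{near}(ii) with $h=2,\ldots,m-2$ gives $m-3$ distinct values lying strictly between $m$ and $\binom m2+1$. By (ii), each of them is taken only finitely many times.
\end{proof}

\section{Conclusions}

The infinite recurrence of the values $3,\ldots,7$ does not depend on the self-similarity of the Tribonacci word or on its balance: it holds for every ternary directive sequence. What matters is the size of the alphabet. The numbers $m+1$, $2m-2$ and $\binom m2+1$ coincide for $m=3$ and are distinct for $m\geq4$, and their differences account for the omitted and the transient values in Theorem~\ref{general}. In particular, for $m\geq2$, the $m$-bonacci word takes all values of its abelian complexity infinitely often if and only if $m\leq3$.

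One natural question is not settled here. Some ternary Arnoux--Rauzy words have abelian complexity exceeding $7$, and we do not know whether such a word must take every value between $8$ and its supremum infinitely often. Our upper bounds rest on the invariance of $\K$ and $\C$, and for $m=3$ the set $\C(0)$ has only seven elements. An answer by this method would require control of the steps on larger invariant sets.

\end{document}
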